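# Small representations inside the exterior algebra of a simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Concini, Papi and Procesi proved that the adjoint covariants of $\bigwedge\mathfrak g^*$ are free over the exterior algebra on all primitive invariants but the last. We prove a freeness theorem for every small representation of every simple Lie algebra. In particular, the covariants are always free over the exterior algebra on the primitive invariants of degree at most the Coxeter number. The main step identifies their associated graded module with a module of Weyl group covariants.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\mathfrak h$, Weyl group $W$, Coxeter number $h$ and exponents $m_1\le\dots\le m_r$. The algebra $\Gamma=(\bigwedge\mathfrak g^*)^{\mathfrak g}$ is exterior on primitive generators of degrees $2m_i+1$. We say that a $\Gamma$-module is *free over* a set of generators if it is free over their exterior algebra.

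A finite-dimensional module $V$ is *small* if its weights lie in the root lattice and none is twice a root. Let $V^0$ be its zero weight space and $\mathcal H$ the coinvariant algebra of $W$, with doubled degrees. Put
$$A(V)=(\textstyle\bigwedge\mathfrak g^*\otimes V)^{\mathfrak g},\qquad B(V)=(\mathcal H\otimes\bigwedge\mathfrak h^*\otimes V^0)^W .$$

### Previous results

- De Concini, Papi and Procesi [DPP] proved that $A(\mathfrak g)$ is free over the first $r-1$ generators.
- With Möseneder Frajria [DMPP], they proved the same for the little adjoint module, and for the $\mathfrak{sl}_n$-module $S^n\mathbb C^n$ and its dual. Dolce [Do] treated matrix-valued covariants of the orthogonal and symplectic groups.
- Reiner and Shepler [RSh] proved the analogue of [DPP] for $B(\mathfrak g)$.
- Reeder [Re] conjectured that $A(V)$ and $B(V)$ have the same Poincaré polynomial for small $V$. Di Trani [DT] completed the proof case by case, using a computer in the exceptional types.
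- The "enhanced Reeder conjecture" of [RSh] asks for a graded isomorphism of $\Gamma$-modules $A(V)\cong B(V)$. De Concini and Papi [DP] proved it for the adjoint and little adjoint modules, and observed that it fails for $S^3\mathbb C^3$.

For a general small module, to my knowledge, only the Poincaré polynomial was known.

### New results

Let $J\subset\bigwedge\mathfrak g^*$ be the ideal generated by the image of the Koszul differential $\mathfrak g^*\to\bigwedge^2\mathfrak g^*$. Filter $A(V)$ by the subspaces $(J^p\otimes V)^{\mathfrak g}$. The enhanced Reeder conjecture becomes true for the associated graded module.

**Theorem A.** *For every small $V$ there is a natural bigraded isomorphism $\operatorname{gr}A(V)\cong B(V)$ of modules over $\operatorname{gr}\Gamma\cong B(\mathbb C)$. Filtration degree $p$ corresponds to polynomial degree $p$ in $\mathcal H$.*

We index generators by exponents, so that $P_m$ has degree $2m+1$. In the classical types $P_m$ is the transgression of the power sum $p_{m+1}$. In type $D_n$ the remaining generator $P_{\rm Pf}$ is the transgression of the Pfaffian.

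**Theorem B.** *For every small $V$, the module $A(V)$ is free over the primitive generators of degree at most $h$. More precisely, it is free over the generators in the following tables.*

| type | $V$ | generators |
|---|---|---|
| $A_{n-1}$ | $S_\mu\mathbb C^n$ or its dual, $\mu\vdash n$ | $P_1,P_2,\dots,P_s$, with $s=\max(\ell(\mu)-1,\ \mu_1-2,\ \lfloor\frac{n-1}2\rfloor)$ |
| $B_n$ | $\bigwedge^{2j}\mathbb C^{2n+1}$, $1\le j\le n$ | $P_1,P_3,\dots,P_{2s-1}$, with $s=\max(n-j,\ j-1)$ |
| $C_n$ | $(1^{2j})$ or $(2,1^{2j-2})$ | $P_1,P_3,\dots,P_{2s-1}$, with $s=n-j$ |
| $D_n$ | $(1^{2j})$ or $(2,1^{2j-2})$, with either sign of the $n$-th coordinate | $P_1,P_3,\dots,P_{2s-1}$, with $s=\max(n-j-1,\ j-1)$; also $P_{\rm Pf}$ for $(1^{2j})$ |

| type | highest weight (Bourbaki numbering) | $P_m$ for $m=$ |
|---|---|---|
| $F_4$ | $\omega_3$ | $1,5$ |
| $E_6$ | $\omega_1+\omega_6$ | $1,4,5,7$ |
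| $E_6$ | $\omega_4,\ \omega_1+\omega_3,\ 3\omega_1$ and duals | $1,4,5$ |
| $E_7$ | $\omega_6$ | $1,5,7,11$ |
| $E_7$ | $\omega_3,\ 2\omega_7,\ \omega_2+\omega_7$ | $1,5,7$ |
| $E_8$ | $\omega_1$ | $1,7,11,13,17,19$ |
| $E_8$ | $\omega_7$ | $1,7,11,13,17$ |
| $E_8$ | $\omega_2$ | $1,7,11,13$ |

*In types $A$ and $B$ the lists are optimal: $A(V)$ is not free over any unlisted generator. In particular, the uniform bound $h$ cannot be improved.*

Together with the trivial, adjoint and little adjoint modules, the tables exhaust the irreducible small modules (see [AH]). Optimality is not claimed in the other types.

Theorem A and [RSh] recover the freeness theorem of [DPP]. Our proof of Theorem A uses neither Reeder's conjecture nor a computer, and it implies that conjecture. It rests on an extension of Broer's restriction theorem to polynomial differential forms $\Omega$.

**Theorem C.** *For small $V$, the restriction map $(\Omega(\mathfrak g)\otimes V)^{\mathfrak g}\to(\Omega(\mathfrak h)\otimes V^0)^W$ is surjective.*

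## 2. Preliminaries and the deduction of Theorem A

Write $R=\mathbb C[\mathfrak g]^{\mathfrak g}=\mathbb C[\mathfrak h]^W=\mathbb C[\psi_1,\dots,\psi_r]$, with $\deg\psi_i=m_i+1$. Put
$$M(V)=(\Omega(\mathfrak h)\otimes V^0)^W,$$
and let $M^k(V)$ be its subspace of $k$-forms. This is a free $R$-module, and $B(V)=M(V)/R_+M(V)$.

The algebra $\Omega(\mathfrak g)$ is generated by the coordinates of a generic even element $x$ of $\mathfrak g$ and of the odd element $\theta=dx$. Let
$$\mathcal C=\Omega(\mathfrak g)/([x,\theta],[\theta,\theta]),\qquad C(V)=(\mathcal C\otimes V)^{\mathfrak g}.$$
Restriction to $\mathfrak h$ factors through a map $\operatorname{res}:C(V)\to M(V)$.

We also use jets. Let $\mathcal L$ be the free supercommutative algebra on the coordinates of the $\mathfrak g$-valued series $x(z)=\sum_{n\ge0}x_nz^n$ (even) and $\theta(z)=\sum_{n\ge1}\theta_nz^n$ (odd). Its differential is
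$$Dx=[\theta,x],\qquad D\theta=\tfrac12[\theta,\theta].$$
The subscript $n$ is the *weight*, and the cohomological degree counts the $\theta$'s. Define cocycles by
$$\psi_i(x(z))=\sum_{n\ge0}\psi_{i,n}z^n,\qquad (d\psi_i)_{x(z)}\Big(z\frac{d\theta}{dz}\Big)=\sum_{n\ge1}\eta_{i,n}z^n.$$
In weight $k$, the top cohomological degree is $k$. The cochains there are $\Omega^k(\mathfrak g)$, in the variables $x_0,\theta_1$, and the coboundaries are generated by $Dx_1$ and $D\theta_2$. So the top cohomology is $\mathcal C^k$.

We use the following known results.

**(F1)** For small $V$, restriction $(\mathbb C[\mathfrak g]\otimes V)^{\mathfrak g}\to M^0(V)$ is bijective [Br]. Also $\dim A(V)=2^r\dim V^0=\dim B(V)$ [Re, Ko].

**(F2)** (Solomon.) The invariant forms of a reflection group are the exterior algebra, over the invariant polynomials, on the differentials of basic invariants.

**(F3)** The substitution $\sigma:\Omega(\mathfrak g)\to\bigwedge\mathfrak g^*$, $x\mapsto\frac12[\theta,\theta]$, kills $[x,\theta]$ and $R_+$. The elements $\sigma(d\psi_i)$ are primitive generators of $\Gamma$. This is the transgression theorem; see [Ko] and [DPP, §2].

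**(F4)** The cohomology of $\mathcal L^{\mathfrak g}$ is freely generated by the $\psi_{i,n}$ and $\eta_{i,n}$ [FGT, Theorem B]. Taking cohomological degree equal to weight shows that $\operatorname{res}:C(\mathbb C)\to\Omega(\mathfrak h)^W$ is bijective.

**(F5)** The ring $\mathbb C[x_0,\dots,x_k]$ is free over $\mathbb C[\psi_{i,n}:n\le k]$. The jet schemes of the nilpotent cone are reduced and irreducible [EF].

**(F6)** Let $\mathfrak g$ be exceptional and let $m>0$ be prime to $h$. There is a $W$-invariant $1$-form on $\mathfrak h$ whose coefficients are a homogeneous system of parameters of degree $m$; see [RSo, §2] and the references there. The quotient of $\mathbb C[\mathfrak h]$ by these parameters has character $w\mapsto m^{\dim\mathfrak h^w}$. This is the character of the permutation module $\mathbb C[Q^\vee/mQ^\vee]$, where $Q^\vee$ is the coroot lattice [So].

### Theorem C implies Theorem A

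As in [DPP], we detect covariants by a pairing with values in the invariants.

By (F3), $\sigma$ induces a bigraded surjection of algebras $\mathcal C/R_+\mathcal C\to\operatorname{gr}\bigwedge\mathfrak g^*$, sending the coordinates of $x$ into $J/J^2$. Hence we have two surjections
$$\operatorname{gr}A(V)\ \xleftarrow{\ \bar\sigma\ }\ C(V)/R_+C(V)\ \xrightarrow{\ \rho\ }\ B(V),$$
the second by Theorem C. For $V=\mathbb C$, the map $\rho$ is bijective by (F4). So is $\bar\sigma$, because $\dim\Gamma=2^r$.

Suppose $\bar\sigma a=0$. For any $b\in C(V^*)$, the invariant $\langle a,b\rangle$ is killed by $\bar\sigma$, and therefore by $\rho$. Thus $\langle\rho a,\rho b\rangle=0$. By Theorem C for $V^*$, the element $\rho a$ is orthogonal to all of $B(V^*)$.

The algebra $\mathcal H\otimes\bigwedge\mathfrak h^*$ satisfies Poincaré duality, with a $W$-invariant top class. So $\rho a=0$. Therefore $\rho$ factors through a surjection $\operatorname{gr}A(V)\to B(V)$, which is bijective by (F1). It takes the action of the symbol of $\sigma(d\psi_i)$ to multiplication by $d\psi_i$. ∎

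## 3. Exactness on the Weyl group side

Call an operator *exact* if its kernel equals its image.

**Lemma 3.1.** *Let $Y$ be a finite-dimensional graded module over the exterior algebra of a graded space $\mathcal P$. Then $Y$ is free if and only if every nonzero homogeneous element of $\mathcal P$ is exact on $Y$.*

*Proof.* By [AAH], $Y$ is free if and only if every nonzero element of $\mathcal P$ is exact. The non-exact elements form a closed cone stable under the grading torus. If this cone is nonzero, it contains a nonzero homogeneous element. ∎

An invariant $1$-form that is exact on $M(V)$ is exact on $B(V)$, because a bounded exact complex of free modules splits.

**Lemma 3.2.** *Let $W'\subset W$ be finite reflection groups, and let $U$ be a $W$-module generated by $U^{W'}$. Suppose a homogeneous $W$-invariant $\psi$ can be taken as one of the basic invariants of $W'$. Then $d\psi$ is exact on $(\Omega(\mathfrak h)\otimes U)^W$.*

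*Proof.* The module $U$ is a summand of a sum of copies of $\operatorname{Ind}_{W'}^W\mathbb C$. So the complex is a summand of a sum of copies of $\Omega(\mathfrak h)^{W'}$. Apply (F2). ∎

By Schur–Weyl duality, for $\mu\vdash n$ the zero weight space of $S_\mu\mathbb C^n$ is the Specht module $\chi^{\mu'}$. Thus the only irreducible small $\mathfrak{sl}_n$-modules whose zero weight space contains the sign character are $S^n\mathbb C^n$ and its dual.

**Lemma 3.3.** *Let $\mathfrak g$ be exceptional, with long roots of squared length $2$. Let $V$ be irreducible and small, with highest weight $\lambda$. Then $d\psi_i$ is exact on $B(V)$ whenever $m_i$ is prime to $h$ and less than the following bound.*

| $(\lambda,\lambda)\le$ | $2$ | $3$ | $4$ | $6$ | $8$ |
|---|---|---|---|---|---|
| $G_2$ | 3 | | | | |
| $F_4$ | 8 | 6 | | | |
| $E_6$ | 9 | | 8 | 6 | 6 |
| $E_7$ | 14 | | 12 | 10 | 9 |
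| $E_8$ | 24 | | 20 | 18 | 15 |

This covers every exceptional small weight except $3\omega_1$ and $3\omega_6$ in $E_6$. Indeed, the weights in Theorem B have squared lengths, in order, $3$ for $F_4$; $4,6,8,12$ for $E_6$; $4,6,6,8$ for $E_7$; and $4,6,8$ for $E_8$.

*Proof.* Put $m=m_i$ and take the form $\omega$ of (F6). By (F2), it acts on $B(V)$ as a multiple of $d\psi_i$. Its cohomology on $M(V)$ is that of a Koszul complex, namely
$$(\mathbb C[Q^\vee/mQ^\vee]\otimes\operatorname{sgn}\otimes V^0)^W.$$
Suppose this is nonzero. We show that $m$ is at least the stated bound.

The orbits on $Q^\vee/mQ^\vee$ are represented by points of the $m$-fold dilated alcove. Such a point has integer coordinates $c_j\ge0$ with $\sum a_jc_j=m$, where the $a_j$ are the marks of the affine Dynkin diagram. Its stabilizer is the reflection group $W_I$, where $I=\{j:c_j=0\}$. Hence for some proper subset $I$ of the nodes,
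$$V^0|_{W_I}\supset\operatorname{sgn},\qquad m\ge h-\sum_{j\in I}a_j .$$

Take any closed subsystem $\sum_u A_{l_u}$ of the root system of $I$, and let $\alpha_u$ be a root of its $u$-th factor. Under the corresponding subalgebra, a sign vector generates a small module. By the remark preceding the lemma, this module has a weight of squared length
$$\sum_u l_u(l_u+1)(\alpha_u,\alpha_u)/2.$$
This number is therefore at most $(\lambda,\lambda)$.

In type $E$, the nonempty sets $I$ that become possible at squared lengths $2,4,6,8$ have types
$$A_1;\qquad 2A_1;\qquad 3A_1,\ A_2;\qquad 4A_1,\ A_2+A_1.$$
The largest sums of marks are respectively $3,4,6,6$ in $\widetilde E_6$; $4,6,8,9$ in $\widetilde E_7$; and $6,10,12,15$ in $\widetilde E_8$.

In types $F_4$ and $G_2$, note that $B_2$ contains a long $2A_1$ and $G_2$ contains a long $A_2$. Squared length at most $2$ allows only single nodes, with marks at most $4$ and $3$ respectively. In $F_4$, squared length $3$ also allows $A_1+A_1^{\rm short}$ and $A_2^{\rm short}$, with sums at most $6$. Subtracting these sums from $h$ gives the table. ∎

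## 4. Theorem C in the classical types and $E_6$

Theorem C passes to direct summands. It passes to duals by the Chevalley involution.

### 4.1. Type $A_{n-1}$

Let $E=(\mathbb C^n)^{\otimes n}$, and let $c\in E$ be the alternating tensor. Taking the coefficient of $e_1\otimes\dots\otimes e_n$ identifies $M(E)$ with $\Omega(\mathfrak h)$. The matrices $x$ and $\theta$, acting in the $i$-th factor, restrict to multiplication by $x_i$ and $dx_i$. Applying them to $c$ proves surjectivity.

In this type, **$\operatorname{res}:C(E)\to M(E)$ is bijective.** Indeed, by the first fundamental theorem for $SL_n$, the space $C(E)$ is spanned by elements $(w_1\otimes\dots\otimes w_n)c$ times products of traces of words, where the words are in the matrices $x,\theta$.

The traces are redundant, because $\operatorname{tr}(w)c=\sum_iw^{(i)}c$, where $w^{(i)}$ acts in the $i$-th factor. Over $\mathcal C$ we have $x\theta=\theta x$ and $\theta^2=0$. So $C(E)$ is a cyclic $\Omega(\mathfrak h)$-module mapping onto a free module of rank one.

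### 4.2. Types $B_n$, $C_n$, $D_n$

Let $N$ be the defining module. It suffices to treat $E=\bigwedge^{2j}N$ and, in types $C$ and $D$, also $E=N\otimes\bigwedge^{2j-1}N$.

In type $D$, this family of $O(N)$-modules is closed under twisting by $\det$. Moreover, $M(E)$ is the direct sum of the $W(B_n)$-covariants of $E^0$ and of $(E\otimes\det)^0$. So in every type it suffices to extend $W(B_n)$-covariants.

Put $\varepsilon=1$ in the orthogonal case and $\varepsilon=-1$ in the symplectic case. Put $w_i=e_i\wedge e_{-i}$. View the matrices $x^a$ and $d(x^a)$ as elements of $N\otimes N$. When $\dim N=2n$, they provide extensions of
$$a(f)=\sum_i\big(f(x_i)\,e_i\otimes e_{-i}+\varepsilon f(-x_i)\,e_{-i}\otimes e_i\big)$$
for every one-variable form $f\in\Omega(\mathbb C)$. In all three types, their projections to $\bigwedge^2N$ provide extensions of
$$b(f)=\sum_if(x_i)w_i\qquad\text{whenever } f(-x)=-\varepsilon f(x).$$

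A covariant with values in $\bigwedge^{2j}N$ is determined by its coefficient at $w_1\cdots w_j$. This coefficient is a sum of products of forms
$$F'(x_1,\dots,x_j)\,F''(x_{j+1},\dots,x_n).$$
Here $F'$ is symmetric and has parity $-\varepsilon$ in each variable, and $F''$ is $W(B_{n-j})$-invariant.

By (F2), $F''$ is a polynomial in even power sums and their differentials. Write each power sum as the full power sum minus that of $x_1,\dots,x_j$. Since invariant forms extend, we may assume $F''=1$. Now $F'$ is a linear combination of symmetrizations of products $f_1(x_1)\cdots f_j(x_j)$. These are the coefficients of the products $b(f_1)\cdots b(f_j)$, which extend.

For $N\otimes\bigwedge^{2j-1}N$, use the coefficient at $e_j\otimes e_{-j}w_1\cdots w_{j-1}$. The conditions on $F'$ now concern only $x_1,\dots,x_{j-1}$. The same argument applies, with the products $a(f_j)b(f_1)\cdots b(f_{j-1})$.

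### 4.3. Type $E_6$

Let $N$ be the $27$-dimensional module, let $E=N^{\otimes3}$, and let $c\in E$ be the invariant cubic tensor. The module
$$E=1+2\cdot78+3\cdot650+2925+3003+2\cdot5824$$
is small and contains every irreducible small module up to duality.

The $270$ ordered triples of weights of $N$ with sum zero form one $W$-orbit, with stabilizer $W(D_4)$. Fix such a triple $(x_1,x_2,x_3)$. Taking its coefficient gives
$$M(E)=\Omega(\mathfrak h)^{W(D_4)},\qquad c\mapsto1 .$$

The other weights of $N$ are $\nu-x_i/2$, where $\nu$ runs through the weights of the $i$-th eight-dimensional $D_4$-module. Put $g_i=\sum\nu^4$, summed over that module. Then $g_1,g_2$ are basic quartics of $D_4$, and $\bar g=\frac13\sum g_i$ is decomposable.

Let $f_d$ be the $d$-th power sum of the weights of $N$. For $d=2,5,6,8,9,12$ these are basic invariants of $W$. Put $F_i=x_i(\nabla f_5)$ and $\mathfrak a=(x_1,x_2,x_3)$. Since $(x_i,x_j)=2\delta_{ij}-\frac23$, we get
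$$f_5\equiv-\tfrac52\sum x_ig_i\pmod{\mathfrak a^2},\qquad F_i\equiv-5(g_i-\bar g)\pmod{\mathfrak a}.\tag{1}$$

Modulo $\mathfrak a$, the polynomial $f_6$ is invariant under triality and is not proportional to $f_2^3$: it takes the values $9/4$ and $3/2$ at the unit vectors $(1,0,0,0)$ and $(1,1,0,0)/\sqrt2$. So it is a basic sextic of $D_4$. Therefore
$$S:=\mathbb C[\mathfrak h]^{W(D_4)}=\mathbb C[x_1,x_2,F_1,F_2,f_2,f_6].\tag{2}$$

The $\mathfrak g$-valued forms $x$, $\theta$, $\nabla f_5$ and $d\nabla f_5$, acting in the $i$-th factor of $E$, restrict to $x_i$, $dx_i$, $F_i$ and $dF_i$. Surjectivity follows from (2) and (F2). These also show that $df_2$ and $df_6$ are exact on $M(E)$.

## 5. Theorem C in the remaining types

### 5.1. Reduction to forms of low degree

**Lemma 5.1.** *Let $e\ge1$. Suppose that $B(V)$ is free over $r-e$ of the $d\psi_i$, and that restriction is onto $M^k(V)$ for $k<e$. Then it is onto $M(V)$.*

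*Proof.* The image $Y$ of restriction is an $\Omega(\mathfrak h)^W$-submodule stable under $d$. A homogeneous basis element of $B(V)$ has nonzero product with $r-e$ one-forms, so its form degree is at most $e$. By Nakayama's lemma, $M=M(V)$ is generated over $\Omega(\mathfrak h)^W$ by $M^{\le e}$.

Let $F\in M^e$ have polynomial degree $p$. Write $dF=\sum d\psi_i\,G_i$ with $G_i\in M^e$. If $\iota$ is contraction with the Euler field, then
$$(p+e)F=d\iota F+\iota dF=d\iota F+\sum(m_i+1)\psi_iG_i-\sum d\psi_i\,\iota G_i .$$
The right side lies in $Y+R_+M^e$. Nakayama's lemma gives $M^e\subset Y$. ∎

By Lemmas 3.1 and 3.3, we can take $e=1,2,4,4$ for $G_2,F_4,E_7,E_8$ respectively. Type $G_2$ now follows from (F1). For the others we resolve $M^k(V)$ in low degrees.

### 5.2. A resolution

The following construction makes sense for any reductive $\mathfrak g$. Adjoin even variables $y_{i,n}$ for $n\ge2$, of weight $n$, cohomological degree $0$ and polynomial degree $m_i$. Set
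$$\mathcal K=\big(\mathcal L/(\psi_{i,n}:n\ge1)\big)[y_{i,n}],\qquad Dy_{i,n}=\eta_{i,n}.$$
Let $K_k^\bullet$ be the weight $k$ part of $K(V)=(\mathcal K\otimes V)^{\mathfrak g}$. By (F5), it consists of finitely generated free $R$-modules. Its top cohomology is $C^k(V)$, because the $y_{i,n}$ do not occur in the top two degrees.

**Proposition 5.2.** *Let $\mathfrak g$ be reductive and $V$ small. Assume either that $k\le3$ and $\mathfrak g$ is simply laced, or that $k\le1$ and $\mathfrak g$ has no factor $G_2$. Then*
$$0\to K^0_k\to\dots\to K_k^k\to M^k(V)\to0\tag{3}$$
*is exact.*

The last map in (3) is restriction of forms. So the proposition and Lemma 5.1 complete the proof of Theorem C.

*Proof.* We use induction on the semisimple rank. For abelian $\mathfrak g$ we have $Dy_n=n\theta_n$, and the claim is clear. By the Künneth formula we may therefore assume that $\mathfrak g$ is simple and $V$ is irreducible. Number the terms of (3) from $0$ to $k+1$.

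**Step 1: the cohomology of (3) has finite length over $R$.**

Let $\mathfrak l$ be a proper Levi subalgebra, with group $L\subset G$, and put $\mathfrak m=\mathfrak l^\perp$. Let $\mathfrak l^\circ\subset\mathfrak l$ be the open set where $\operatorname{ad}x$ is invertible on $\mathfrak m$. The maps $\mathfrak l^\circ/\!/L\to\mathfrak g/\!/G$ are étale and together cover the complement of the origin. The pullback of $\mathfrak g$ along such a map is $G\times^L\mathfrak l^\circ$ (Luna's slice theorem). So this base change amounts to taking $x_0\in\mathfrak l^\circ$ and passing to $L$-invariants.

Solving successively in powers of $z$, we can write uniquely
$$x(z)=g\,\tilde x(z)\,g^{-1},\qquad g=\exp u(z),\quad u\in z\mathfrak m[[z]],\quad \tilde x\in\mathfrak l[[z]].$$
Put $\tilde\theta=g^{-1}\theta g-g^{-1}Dg$. Then $D\tilde x=[\tilde\theta,\tilde x]$ and $D\tilde\theta=\frac12[\tilde\theta,\tilde\theta]$. The first equation forces $\tilde\theta$ to be $\mathfrak l$-valued.

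The change of variables from $(x,\theta)$ to $(\tilde x,\tilde\theta,u,Du)$ is triangular with respect to weight, and invertible. It identifies the jet algebra over $\mathfrak l^\circ$ with that of $\mathfrak l$ tensored with the contractible algebra $\mathbb C[u_n,Du_n]$. Restriction to $\mathfrak l$ sets $u=Du=0$.

The Jacobian matrix of the basic invariants of $\mathfrak g$ with respect to those of $\mathfrak l$ is invertible on $\mathfrak l^\circ$. Hence the ideals $(\psi_{i,n}:n\ge1)$ for $\mathfrak g$ and for $\mathfrak l$ agree. Modulo this ideal, the same matrix expresses the restricted $\eta_{i,n}$ of $\mathfrak g$ in terms of those of $\mathfrak l$. Use it to identify the variables $y_{i,n}$ as well.

Filtering by degree in $y$, we see that restriction is a quasi-isomorphism from the base change of $K(V)$ to the localized complex for $\mathfrak l$. On $M(V)$ it is an isomorphism, by the slice theorem for $W$. Only the constituents of $V|_{\mathfrak l}$ with weights in the root lattice of $\mathfrak l$ contribute, and these are small. By induction, (3) is exact away from the origin.

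**Step 2: depth.**

The terms of (3) are free over a polynomial ring in $r$ variables. By Step 1 and the Peskine–Szpiro acyclicity lemma, (3) is exact in positions less than $r$. This settles the case $r\ge k+2$.

If $r\le k+1$, then $\mathfrak g$ is classical, so (3) is exact in position $k+1$ by §4. This settles $r=k+1$.

If $r\le k$, then $\mathfrak g$ has type $A$, so (3) is also exact in position $k$ by §4.1. Only the positions $r,\dots,k-1$ remain.

**Step 3: in type $A_{n-1}$, the complex (3) has zero Euler characteristic.**

Record weight by $q$ and polynomial degree by $t$. Give $M^k(V)$ weight and cohomological degree $k$. We claim that the Euler characteristics $\chi(K(V))$ and $\chi(M(V))$ agree. For $V=\mathbb C$ this follows from (F4).

By Weyl's integration formula, up to a factor independent of $V$, the series $\chi(K(V))$ is the constant term of
$$\operatorname{ch}V\cdot\prod_\alpha\frac{(e^\alpha;q)_\infty}{(te^\alpha;q)_\infty}.$$
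The Macdonald polynomials are orthogonal for this weight [Ma, VI.9]. So for $V=S_\mu\mathbb C^n$ or its dual, $\chi(K(V))/\chi(K(\mathbb C))$ is the coefficient of the Macdonald polynomial $e_n$ in the Schur function $s_\mu$.

They are also orthogonal for the scalar product
$$\langle p_\kappa,p_\nu\rangle=\delta_{\kappa\nu}z_\kappa\prod_i\frac{1-q^{\kappa_i}}{1-t^{\kappa_i}}$$
[Ma, VI.4]. The coefficient is therefore $\langle s_\mu,e_n\rangle/\langle e_n,e_n\rangle$. Finally,
$$\langle s_\mu,e_n\rangle=\frac1{n!}\sum_{w\in S_n}\chi^{\mu'}(w)\frac{\det_{\mathbb C^n}(1-qw)}{\det_{\mathbb C^n}(1-tw)}=\frac{1-q}{1-t}\,\chi(M(V)).$$
This proves the claim. It settles every case in which only one position remains.

**Step 4: the case $\mathfrak g=\mathfrak{sl}_2$, $k=3$.**

Positions $1$ and $2$ remain, so by Step 3 it suffices to show $H^1(K_3)=0$. This module has finite length. Hence it is enough to show $H^0(K_3/\psi K_3)=0$, where $\psi=\frac12(x,x)$.

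A cocycle has the form $\phi+y_2\phi'+y_3\phi''$, with $\phi',\phi''$ cocycles. A $0$-cocycle without $y$'s is an equivariant function on jets of the nilpotent cone. If it has positive weight, it vanishes on the orbit of a constant regular nilpotent jet, so it is zero by (F5). Thus $\phi'=0$, and it suffices to prove $\phi''=0$. We may assume that the cocycle is homogeneous in polynomial degree.

If $V=\mathbb C$, then $\phi''$ is a constant $\gamma$. The corresponding $\phi$ is a linear invariant, hence zero. So $\gamma\eta_3=0$ and $\gamma=0$.

If $V=\mathfrak{sl}_2$, then $\phi''=\gamma x_0$, and the corresponding $\phi$ is $a[x_0,x_3]+b[x_1,x_2]$. The terms in $\theta_2$ and in $\theta_3$ of the cocycle equation are
$$a[x_0,[\theta_2,x_1]]+b[x_1,[\theta_2,x_0]]+2\gamma(x_1,\theta_2)x_0=0,$$
$$a[x_0,[\theta_3,x_0]]+3\gamma(x_0,\theta_3)x_0=0.$$
Evaluate the first at a standard triple $(x_0,x_1,\theta_2)=(\mathsf e,\mathsf h,\mathsf f)$. This is allowed because $\mathsf h$ is tangent to the cone at the smooth point $\mathsf e$. We get $a=0$, and the second equation gives $\gamma=0$. ∎

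Theorems C and A are now proved.

## 6. Proof of Theorem B

By Lemma 3.1 it suffices to prove exactness of each nonzero homogeneous element in the span of the listed generators. By Theorem A, $\sigma(d\psi)$ is exact on $A(V)$ whenever $d\psi$ is exact on $B(V)$. Thus Lemma 3.3 and §4.3 give all the exceptional entries except $P_4$ in type $E_6$.

### 6.1. Types $B$, $C$, $D$

We apply Lemma 3.2 to the zero weight vectors of the modules $E$ of §4.2. The power sum $p_{2a}$ is a basic invariant of $W(B_l)$ for $a\le l$, and of $W(D_l)$ for $a\le l-1$.

In type $B$, the vector $w_1\cdots w_j$ is fixed by $W(D_j\times B_{n-j})$. In type $C$, the generating vector is fixed by $W(B_{n-j})$. This gives the stated values of $s$.

In type $D$ we work with $W(B_n)$ as in §4.2. The space $E^0$ is generated by a vector fixed by $W(B_{n-j})$. The space $(E\otimes\det)^0$ is generated by a vector fixed by $W(D_{n-j}\times B_{j-1})$. Since $j-1\le n-j$, we obtain $s=\max(n-j-1,j-1)$.

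It remains to treat the Pfaffian for $E=\bigwedge^{2j}N$, with $2\le2j\le n$. Put $u=x_1\cdots x_j$ and $v=x_{j+1}\cdots x_n$. Then $M(E)$ is the part of $\Omega(\mathfrak h)^{W(D_j\times D_{n-j})}$ that is odd under $(u,v)\mapsto(-u,-v)$. The cohomology of multiplication by $d(uv)$ consists of $du\,dv$ times forms in the other basic invariants. It is even, so $d(uv)$ is exact on $M(E)$.

If $n$ is even and $P_{n-1}$ is also listed, then $p_n+\gamma uv$ is a basic invariant of $W(D_j\times D_{n-j})$ for every scalar $\gamma$. So the linear combinations in this repeated degree are exact too.

### 6.2. Exactness not visible in the associated graded module

The remaining cases use Clifford algebras. Part (a) below is the standard differentiation argument for matrix factorizations.

**Lemma 6.1.**

(a) *Let $\Pi$ be an endomorphism of a finitely generated free $R$-module $Z$. Suppose $\Pi^2\equiv a\psi_k$ modulo the other $\psi_i$, with $a\in\mathbb C^*$. Then $\Pi$ is exact on $\bar Z=Z/R_+Z$.*

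(b) *Let $\Pi,T$ be anticommuting exact operators, homogeneous of different degrees, on a finite-dimensional graded space $Y$. Then $\Pi$ is exact on $Y/TY$.*

*Proof.* (a) Set the other $\psi_i$ to zero and differentiate the matrix identity with respect to $\psi_k$. This gives a homotopy $\Pi\Pi'+\Pi'\Pi=a$.

(b) Since $TY\cong Y/TY$ with a shift of degree, the long exact sequence gives $H^n(Y/TY)\cong H^{n+\deg\Pi-\deg T}(Y/TY)$ for all $n$. By finite dimensionality these groups vanish. ∎

**Type $A_{n-1}$.** Keep the notation of §4.1. Let $Z$ be the Clifford algebra over $\mathbb C[\mathfrak h]$ on anticommuting generators $\Theta_1,\dots,\Theta_n$, with $\Theta_i^2=x_i$. It acts on $A(E)$, with $\Theta_i$ acting as the matrix $\theta$ in the $i$-th factor.

The element $T=\sum\Theta_i$ kills $c$ and has square zero, and $Z$ is free over $\bigwedge(T)$. By Theorem A, $c$ generates $A(E)$. Comparing dimensions gives
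$$A(E)\cong\bar Z/\bar ZT .$$
Up to sign and a nonzero scalar, $P_m$ acts as right multiplication by $\Pi=\sum x_i^m\Theta_i$. We have
$$\Pi^2=p_{2m+1},\qquad \Pi T+T\Pi=2p_{m+1}.$$
Since $c$ is alternating, the $\chi^{\mu'}$-isotypic component of $\bar Z/\bar ZT$ is a sum of copies of $A(S_\mu\mathbb C^n)$. There are three ranges of $m$.

- If $m\le\ell(\mu)-1$, apply Lemma 3.2 with $W'=S_{\ell(\mu)}$.
- If $2m+1\le n$, apply both parts of Lemma 6.1.
- Suppose $m\le\mu_1-2$. On $\bar Z\cong\mathcal H\otimes\bigwedge\mathbb C^n$, the operator $\Pi$ is, up to signs, the sum of exterior multiplication by $(x_i^m)_i$ and contraction with $(x_i^{m+1})_i$. The Hodge star turns the contraction on the $\chi^{\mu'}$-component into a nonzero multiple of $dp_{m+2}$ on the $\chi^\mu$-component. That is exact by Lemma 3.2 with $W'=S_{\mu_1}$. Filtering by exterior degree shows that $\Pi$ is exact on the $\chi^{\mu'}$-component. Now apply Lemma 6.1(b).

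**Type $E_6$, the generator $P_4=\sigma(df_5)$.** Keep the notation of §4.3. In the Lie superalgebra $A(\mathfrak g)$ put
$$\Theta=\theta,\qquad X=\sigma(x),\qquad F=\sigma(\nabla f_5),\qquad U=\sigma(d\nabla f_5)=f_5''(X)\Theta,$$
where $f_5''$ is the Hessian. We have $[\Theta,\Theta]=2X$ and $[\Theta,X]=0$.

By equivariance, the bracket of any element with a covariant of $(X,\Theta)$ is computed from its brackets with $X$ and $\Theta$ by the chain rule. Hence all polynomial covariants of $X$ are central, and
$$[\Theta,U]=8F,\qquad [U,U]=8f_5''(X)F.$$

Let $Z$ be the Clifford algebra over $S$ on $P_1$, $P_5$ and $\Theta_i,U_i$ for $i=1,2,3$, with
$$\Theta_i^2=x_i,\qquad \Theta_iU_i+U_i\Theta_i=8F_i,\qquad U_i^2=4x_i(f_5''\,\nabla f_5),$$
and all other anticommutators zero. By Theorem A and (2), the corresponding operators generate $A(E)$ from $c$. By (F1), identities in $S$ among the central operators hold on $c$, and so on all of $A(E)$. Thus $\bar Z$ acts on $A(E)$.

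The elements $T=\sum\Theta_i$ and $T'=\sum U_i$ kill $c$. They generate an exterior algebra over which $Z$ is free. Both sides of the resulting surjection have dimension $2^6\cdot270$, so
$$A(E)\cong\bar Z/(\bar ZT+\bar ZT').$$

The normalizer of $W(D_4)$ acts on $S$ through $S_3$, permuting the indices $i$. By this symmetry, (1) and (2), there are constants $\alpha,\beta$ with
$$2f_5=\sum_i(x_iF_i+\alpha x_i^5+\beta f_2x_i^3).$$
Consequently $2P_4c=\Pi c$, where
$$\Pi=\sum_i(x_iU_i+F_i\Theta_i+5\alpha x_i^4\Theta_i+\beta x_i^3P_1).$$
Indeed, this identity holds modulo $J^5$ by Theorem A, and $J^5$ vanishes in degree $9$.

So $2P_4$ acts, up to sign, as right multiplication by $\Pi$. The elements $\Pi^2$, $\Pi T+T\Pi$ and $\Pi T'+T'\Pi$ of $S$ kill $c$, hence lie in $R_+S$. Since $\Pi^2$ is $S_3$-invariant of polynomial degree $9$, averaging gives
$$\Pi^2=af_9+s_2f_2+s_5f_5+s_6f_6+s_8f_8,\qquad a\in\mathbb C,\quad s_d\in S^{S_3}.$$
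Let $\mathfrak b=\mathfrak a^2+(f_2,f_6)\subset S$. For degree reasons, $s_8=0$ and $s_5\in\mathfrak b$. On the other hand, the Clifford relations give
$$\Pi^2\equiv9\sum x_iF_i^2\not\equiv0\pmod{\mathfrak b}.$$
Thus $a\ne0$, and $\Pi$ is exact on $\bar Z$ by Lemma 6.1(a). The degrees of $T,T',\Pi$ are $1,7,9$. Two applications of Lemma 6.1(b) show that $P_4$ is exact on $A(E)$.

This proves both tables. By inspection, each row contains all generators of degree at most $h$. The trivial module is clear, and the adjoint and little adjoint modules are covered by [DPP, DMPP].

### 6.3. Optimality

If $P_m$ is exact, the Poincaré polynomial of $A(V)$ vanishes when $-q$ is a primitive $(2m+1)$-th root of unity.

In type $A_{n-1}$ this polynomial is [St]
$$\frac1{1+q}\prod_{i=1}^n(1-q^{2i})\prod_{(i,j)\in\mu}\frac{q^{2i-1}+q^{2j-2}}{1-q^{2h(i,j)}},$$
where $h(i,j)$ is the hook length. If $m>s$, then $2m+1$ exceeds both $n$ and every $|2(i-j)+1|$. So no factor vanishes.

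In type $B_n$, Theorem A and the description of $M(E)$ in §4.2 give the polynomial
$$q^{2j-1}(1+q)\binom nj_{q^4}\prod_{a=1}^{n-j}(1+q^{4a-1})\prod_{a=1}^{j-1}(1+q^{4a-1}).$$
For an unlisted exponent $m$, the number $2m+1$ exceeds both $n$ and $4s-1$. Again no factor vanishes. ∎
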